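\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Sharp bounds for the multipartite analogue of Dilworth's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a partially ordered set with $n\ge k^2$ elements has $k$ disjoint subsets which either form a chain $A_1<\dots<A_k$ and have size $\Omega(n/k^2)$, or are pairwise totally incomparable and have size $\Omega(n/(k^2\log n))$. Both bounds are best possible. The first improves the bound $\Omega(n/k^5)$ of Fox and Pham. More generally, we determine the threshold for this dichotomy up to an absolute constant factor, for any number and any size of sets in each alternative. We then show that for any $h$ partial orders on $n$ elements there are $k$ sets of size $\Omega_{k,h}(n/(\log n)^h)$ that are homogeneous in all of the orders. This matches a construction of Kor\'andi and Tomon; the previous exponent of $\log n$ was $12^{h+1}$. We also find the optimal exponent of $k$ in this problem when polylogarithmic factors are ignored: it is $(3^h-1)/2+h$.
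\end{abstract}

\section{Introduction}

By Dilworth's theorem \cite{D}, a partially ordered set (poset) with more than $(a-1)(b-1)$ elements has a chain of $a$ elements or an antichain of $b$ elements. Far larger structures appear when single elements are replaced by sets. Write $A<B$ if every element of $A$ is less than every element of $B$. A \emph{chain of $k$ sets} is a sequence $A_1<\dots<A_k$. Disjoint sets $A$ and $B$ are \emph{totally incomparable} if no element of $A$ is comparable with an element of $B$. Denote by $m_k(n)$ the largest $m$ such that every poset on $n$ elements has $k$ sets of size $m$ that form a chain or are pairwise totally incomparable.

Fox \cite{F} proved that $m_2(n)=\Theta(n/\log n)$, and Fox, Pach and T\'oth \cite{FPT} showed that the logarithm is needed only in the incomparable alternative. For general $k$ the best bounds are those of Fox and Pham \cite{FPh}. When $n\ge(100k)^5$, they find a chain of $k$ sets of size $\Omega(n/k^5)$ or $k$ pairwise totally incomparable sets of size $\Omega(n/(k^2\log n))$. They also show that the first size can be raised to $\Omega(n/(k^3\log^2k))$ if a factor $\log k$ is given up in the second. Density versions were proved by Tomon \cite{T} and by Brada\v{c}, Liu, Wu and Xu \cite{BLWX}. Our main result is optimal in both alternatives at once.

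\begin{thm}\label{thm:main}
Let $k\ge2$ and $n\ge k^2$. Every poset on $n$ elements contains a chain of $k$ sets, each of size at least $10^{-4}n/k^2$, or $k$ pairwise totally incomparable sets, each of size at least $10^{-4}n/(k^2\log n)$.
\end{thm}

A disjoint union of $k-1$ chains of nearly equal length shows that the first bound is tight up to the constant. Fox and Pham showed that the second is tight when $n$ is large in terms of $k$.

The two alternatives can be given independent parameters. Let $N(k,s;\ell,t)$ be the least $n$ such that every poset on $n$ elements contains a chain of $k$ sets of size $s$ or $\ell$ pairwise totally incomparable sets of size $t$. We determine the order of this function everywhere.

\begin{thm}\label{thm:general}
For all integers $k\ge3$, $\ell\ge2$ and $s,t\ge1$,
\begin{align*}
N(k,s;\ell,t)&=\Theta\Big(k\ell\big(s+t\min\{s,\log(\ell t)\}\big)\Big),\\
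N(2,s;\ell,t)&=\Theta\Big(\ell\big(s+t\log(2s)\big)\Big),
\end{align*}
where the implied constants are absolute.
\end{thm}

The order of $m_k(n)$ was found in \cite{FPh} for $n\ge(100k)^5$. Theorem \ref{thm:general} gives it down to $n=k^2$, and a second term appears.

\begin{cor}\label{cor:mk}
For all $k\ge2$ and $n\ge k^2$,
\[
m_k(n)=\Theta\left(\frac{n}{k^2\log n}+\frac{\sqrt n}{k}\right).
\]
\end{cor}

Questions about several partial orders on one set come from geometry. For instance, the disjointness graph of a family of convex sets in the plane is a union of four comparability graphs \cite{LMPT}. Call a sequence $(A_1,\dots,A_k)$ of disjoint sets \emph{homogeneous} for a partial order if $A_1<\dots<A_k$, or $A_1>\dots>A_k$, or the sets are pairwise totally incomparable. Let $m_{k,h}(n)$ be the largest $m$ such that, for any $h$ partial orders on $n$ elements, some sequence of $k$ sets of size $m$ is homogeneous for each of them. Fox and Pach \cite{FPa} proved that $m_{2,h}(n)\ge n2^{-(1+o(1))(\log\log n)^h}$. Fox and Pham \cite{FPh} improved this to
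\[
m_{k,h}(n)\ge \frac{n}{(10k\log n)^{12^{h+1}}}
\]
for $n$ large in terms of $k$, and asked for the optimal dependence on $k$ and $h$. We first give the optimal power of $\log n$.

\begin{thm}\label{thm:log}
For every $h\ge1$ there is $C_h$ such that, for all $k,n\ge2$,
\[
m_{k,h}(n)\ge\left\lfloor\frac{n}{k^{C_h}(\log n)^h}\right\rfloor.
\]
\end{thm}

Let $p_h(n)$ be the largest $m$ such that every union of $h$ comparability graphs on $n$ vertices contains $K_{m,m}$ or has a complement that does. Clearly $m_{k,h}(n)\le m_{2,h}(n)\le p_h(n)$. Kor\'andi and Tomon \cite{KT}, improving a construction in \cite{FPa}, proved that $p_h(n)=O_h(n/(\log n)^h)$ and suggested that this bound is sharp. Theorem \ref{thm:log} confirms that it is.

\begin{cor}
For fixed $k\ge2$ and $h\ge1$, both $m_{k,h}(n)$ and $p_h(n)$ are $\Theta(n/(\log n)^h)$.
\end{cor}

Our last result gives the optimal power of $k$.

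\begin{thm}\label{thm:k}
Let $h\ge1$ and $a_h=(3^h-1)/2+h$. There is $c_h>0$ such that, for all $k,n\ge2$,
\[
m_{k,h}(n)\ge\left\lfloor\frac{c_hn}{k^{a_h}(\log n)^{3^{h-1}}}\right\rfloor.
\]
Conversely, $m_{k,h}(n)\le 2^{a_h}n/k^{a_h}$ whenever $n\ge k^{(h+1)a_h}$.
\end{thm}

Thus the exponent $h$ in Theorem \ref{thm:log} cannot be lowered at the expense of a function of $k$, and the exponent $a_h$ in Theorem \ref{thm:k} cannot be lowered at the expense of a power of $\log n$. For $h\ge2$ we do not know whether the two exponents can be attained in a single bound. For $h=1$ they are, by Theorem \ref{thm:main}.

Logarithms are to base $2$. All posets are finite, and subsets carry the induced order.

\section{A sharp multipartite Dilworth theorem}\label{sec:one}

For an element $x$ of a poset $P$, let $D_P[x]=\{z\in P:z\le x\}$ and $U_P[x]=\{z\in P:z\ge x\}$. The \emph{intervals} of $P$ are the sets $[x,y]=U_P[x]\cap D_P[y]$. The intervals of a subset are always taken inside that subset. A poset is \emph{$t$-fragmented} if every component of its comparability graph has at most $t$ elements. All of our lower bounds on the sizes of sets rest on the following result.

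\begin{thm}\label{thm:frag}
Let $s,t\ge1$ be integers, and let $Q$ be a poset on $q\ge1$ elements whose intervals have at most $s$ elements. Then $Q$ has a $t$-fragmented subset of size at least
\[
\frac{q}{256\big(\lceil s/t\rceil+2\lceil\log q\rceil\big)}.
\]
\end{thm}

Posets with small intervals are supplied by the following Mirsky-type argument, versions of which appear in \cite{FPh,SZ}. Fox and Pham go on to pass from small intervals to small down-sets, which costs a square root. Theorem \ref{thm:frag} lets us avoid that step.

\begin{lem}\label{lem:rank}
If $P$ has no chain of $k$ sets of size $s$, then $P$ is a union of $k$ subsets whose intervals have at most $s$ elements.
\end{lem}

\begin{proof}
Let $r(y)\in\{0,\dots,k-1\}$ be the largest number of sets in a chain of sets of size $s$ inside $D_P[y]$. If $|[x,y]|>s$, then $s$ elements of $[x,y]\setminus\{x\}$ extend any such chain in $D_P[x]$, so $r(y)>r(x)$. The level sets of $r$ are therefore as required.
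\end{proof}

The components of a $t$-fragmented set can be merged greedily into groups of between $t$ and $2t-1$ elements, with fewer than $t$ elements left over. So a $t$-fragmented set of size at least $2\ell t$ contains $\ell$ pairwise totally incomparable sets of size $t$. In particular, the poset $Q$ in Theorem \ref{thm:frag} contains $\ell$ such sets provided that
\begin{equation}\label{eq:cond}
q\ge512\,\ell\,(s+3t+2t\log q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:frag}]
Put $s=\lceil10^{-4}n/k^2\rceil$ and $t=\lceil10^{-4}n/(k^2\log n)\rceil$. Since $n\ge k^2s$, Dilworth's theorem gives a chain of $ks$ elements or an antichain of $k$ elements, which settles the case $t=1$. If $t\ge2$, then both $s$ and $t\log n$ are at most $2\cdot10^{-4}n/k^2$. As $\log n\ge2$, we get
\[
512k(s+3t+2t\log n)\le512\cdot9\cdot10^{-4}\,n/k<n/k.
\]
If there is no chain of $k$ sets of size $s$, then Lemma \ref{lem:rank} gives a subset of size $q\ge n/k$ whose intervals have at most $s$ elements, and \eqref{eq:cond} holds with $\ell=k$.
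\end{proof}

To prove Theorem \ref{thm:frag}, we show that a suitable structure can be glued together from down-sets or from up-sets at a small additive cost. Fix $t$. An \emph{$(R,p)$-layering} of $P$ is an order-preserving map $\rho:P\to\{0,\dots,R-1\}$ such that each level $\rho^{-1}(a)$ has a random $t$-fragmented subset containing each element of that level with probability at least $p$. By considering the largest level, we see that such a poset has a $t$-fragmented subset of size at least $p|P|/R$. Cutting a linear extension into blocks of at most $t$ elements shows that a poset with at most $s$ elements has an $(\lceil s/t\rceil,1)$-layering.

\begin{lem}\label{lem:glue}
Let $I_1,\dots,I_r$ be down-sets of $P$ such that every element of $P$ lies in at least one and at most $M$ of them. If every $I_i$ has an $(R,p)$-layering, then $P$ has an $(R+\lceil\log M\rceil,p/16)$-layering. The same holds for up-sets.
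\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:frag} assuming Lemma \ref{lem:glue}]
Every interval has an $(\lceil s/t\rceil,1)$-layering. For fixed $y$, the intervals $[x,y]$ with $x\le y$ are up-sets of $D_Q[y]$ and cover it. Hence $D_Q[y]$ has an $(\lceil s/t\rceil+\lceil\log q\rceil,1/16)$-layering. The sets $D_Q[y]$ are down-sets of $Q$ and cover it. Hence $Q$ has an $(\lceil s/t\rceil+2\lceil\log q\rceil,1/256)$-layering.
\end{proof}

The proof of Lemma \ref{lem:glue} uses an observation that also underlies \cite{F,FPh}: in any family of down-sets, the parts private to different members are totally incomparable.

\begin{proof}[Proof of Lemma \ref{lem:glue}]
Reversing the order turns layerings into layerings, so it is enough to treat down-sets. Let $\rho_i$ be the layering of $I_i$, and define
\[
u(z)=\sum_{i:\,z\in I_i}2^{-\rho_i(z)},\qquad \rho(z)=\lfloor-\log u(z)\rfloor.
\]
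If $z\le z'$ and $z'\in I_i$, then $z\in I_i$ and $\rho_i(z)\le\rho_i(z')$. Thus $u(z)\ge u(z')$, and $\rho$ is order-preserving. Since $2^{-(R-1)}\le u(z)\le M$, the values of $\rho$ lie between $-\lceil\log M\rceil$ and $R-1$. We claim that a translate of $\rho$ is the desired layering.

Fix a value $a$. For every pair $(i,b)$ with $\max\{a,0\}\le b<R$, the set
\[
I_{i,b}=\{z\in I_i:\rho_i(z)\le b\}
\]
is a down-set of $P$. Select each of these pairs independently with probability $2^{a-b-2}$. Give $z\in\rho^{-1}(a)$ the \emph{label} $(i,b)$ if $(i,b)$ is the only selected pair with $z\in I_{i,b}$, and moreover $\rho_i(z)=b$. If $z\le z'$ are both labeled and $z'$ has label $(i,b)$, then $z\in I_{i,b}$, so $z$ has the same label. Elements with different labels are therefore incomparable.

Let $z\in\rho^{-1}(a)$, so that $2^{-a-1}<u(z)\le2^{-a}$. In particular $\rho_i(z)\ge a$ whenever $z\in I_i$. The selection probabilities of the pairs with $z\in I_{i,b}$ sum to at most
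\[
\sum_{i:\,z\in I_i}\ \sum_{b\ge\rho_i(z)}2^{a-b-2}=2^{a-1}u(z)\le\frac12.
\]
So for each $i$ with $z\in I_i$, the element $z$ receives the label $(i,\rho_i(z))$ with probability at least $\frac12\cdot2^{a-\rho_i(z)-2}$. These events are disjoint, so $z$ is labeled with probability at least $2^{a-3}u(z)>1/16$.

Independently of the selection, take for each $(i,b)$ the random $t$-fragmented subset $Z_{i,b}$ of $\rho_i^{-1}(b)$ provided by the layering $\rho_i$. Let $Z$ consist of the labeled elements that belong to the set $Z_{i,b}$ indexed by their label. Each component of $Z$ lies in a single $Z_{i,b}$, so $Z$ is $t$-fragmented. It contains each element of $\rho^{-1}(a)$ with probability at least $p/16$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:general}]
Dilworth's theorem gives $N(k,s;\ell,t)\le k\ell st$. For the first formula it remains to show that $N(k,s;\ell,t)=O(k\ell\sigma)$, where $\sigma=s+t\log(\ell t)$. Let $q=\lceil2^{15}\ell\sigma\rceil$. By Lemma \ref{lem:rank}, a poset on $kq$ elements with no chain of $k$ sets of size $s$ has a subset of size $q$ whose intervals have at most $s$ elements. We have
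\[
\log q\le16+\log(\ell t)+\log(\sigma/t)\le16+\log(\ell t)+\sigma/t.
\]
Hence $s+3t+2t\log q\le39\sigma$, and \eqref{eq:cond} holds.

Now let $P$ have $n$ elements and no chain of two sets of size $s$. Every $x$ satisfies $|D_P[x]|\le s$ or $|U_P[x]|\le s$. By symmetry, we may assume that $Q=\{x:|U_P[x]|\le s\}$ has size at least $n/2$. As $\sum_{x\in Q}|D_Q[x]|=\sum_{x\in Q}|U_Q[x]|\le s|Q|$, the set $Q'=\{x\in Q:|D_Q[x]|\le2s\}$ has size at least $n/4$. The up-sets $U_{Q'}[x]$ have at most $s$ elements, and they cover each element of $Q'$ between $1$ and $2s$ times. By Lemma \ref{lem:glue}, $Q'$ has a $t$-fragmented subset of size at least
\[
\frac{n}{64\big(\lceil s/t\rceil+\lceil\log(2s)\rceil\big)}.
\]
This is at least $2\ell t$ once $n$ is a large enough constant multiple of $\ell(s+t\log(2s))$.
\end{proof}

For the lower bounds we adapt the layered expander of Fox \cite{F}, adding random permutations between the layers to make the intervals small. We use the following consequence of Friedman's theorem \cite{Fr}: for all sufficiently large $w$, there is a $16$-regular graph on $w$ vertices all of whose eigenvalues other than the largest have absolute value at most $8$.

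\begin{lem}\label{lem:construction}
For every sufficiently large $w$ and every $r\ge1$, there is a poset $F$ on $rw$ elements with the following properties.
\begin{enumerate}
\item[(i)] $F$ has no two totally incomparable sets of size $3w$.
\item[(ii)] $|U_F[x]|\le1+16+\dots+16^{r-1}$ for every $x$.
\item[(iii)] If $256^r\le w$, then $F$ has a subset of size at least $rw/2$ whose intervals have at most $r$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be a graph as above, with vertex set $V$, and let $\pi_1,\dots,\pi_{r-1}$ be independent uniformly random permutations of $V$. The elements of $F$ are the pairs $(i,v)\in[r]\times V$, and we call $\{i\}\times V$ the $i$th layer. Draw an arc from $(i,u)$ to $(i+1,v)$ whenever $\pi_i(u)$ is adjacent to $v$ in $H$. Put $x\le y$ if there is a directed path from $x$ to $y$. Property (ii) is immediate.

Suppose that $A$ and $B$ are totally incomparable and both have size $a$. Write $A_i$ and $B_i$ for their parts in layer $i$. For $i<j$, the transition matrix $W$ of the random walk from layer $i$ to layer $j$ is a product of $j-i$ doubly stochastic matrices, each of norm at most $1/2$ on the vectors with sum zero. Therefore
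\[
0=\mathbf 1_{A_i}^{\mathsf T}W\mathbf 1_{B_j}\ge\frac{|A_i||B_j|}{w}-2^{i-j}\sqrt{|A_i||B_j|}.
\]
This gives $|A_i||B_j|\le4^{i-j}w^2$, which also holds trivially for $i=j$. Let $g$ be the least index such that the first $g$ layers contain at least half of one of the two sets, say $A$. Then the layers $g,\dots,r$ contain at least half of $B$, and
\[
\frac{a^2}4\le\sum_{i\le g\le j}4^{i-j}w^2\le\frac{16}9w^2.
\]
So $a<3w$, and (i) holds for every choice of the permutations.

Call $x$ \emph{good} if no element is reached from $x$ by two different directed paths. If $x$ is not good, then for some $j<r$ two elements of $U_F[x]$ in layer $j$ have a common out-neighbor. The part of $U_F[x]$ in layer $j$ has at most $16^{j-1}$ elements and is determined by $\pi_1,\dots,\pi_{j-1}$. Two given elements of layer $j$ have a common out-neighbor with probability at most $240/(w-1)\le256/w$ over the choice of $\pi_j$. So if $256^r\le w$, then $x$ fails to be good with probability at most $\sum_{j<r}256^j/(2w)\le1/2$. For some choice of the permutations, at least half of the elements are therefore good. A nonempty interval $[x,y]$ with $x$ good is a single directed path, which proves (iii).
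\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:general}]
A disjoint union of $\ell-1$ chains with $ks-1$ elements each shows that $N(k,s;\ell,t)\ge k\ell s/4$. This suffices if $\ell t$ is bounded, so assume that $w=\lfloor\ell t/9\rfloor$ is large. From $\ell$ pairwise totally incomparable sets of size $t$ we can form two totally incomparable sets of size $\lfloor\ell/2\rfloor t\ge3w$. Hence the posets of Lemma \ref{lem:construction} do not contain $\ell$ such sets.

For $k=2$, take $r=\max\{1,\lfloor(\log s)/4\rfloor\}$. By (ii), $F$ has no chain of two sets of size $s$. Thus $N(2,s;\ell,t)>rw=\Omega(\ell t\log(2s))$.

For $k\ge3$, take $r=\min\{s,\lfloor(\log w)/8\rfloor\}$, and let $F'$ be the subset given by (iii). Stack $\lceil k/2\rceil-1\ge k/4$ copies of $F'$, placing each copy entirely below the next. Pairwise totally incomparable sets must lie in a single copy, so there are no $\ell$ of size $t$. Suppose that $A_1<\dots<A_k$ have size $s$, and choose $x_j\in A_j$ for each odd $j$. The interval $[x_j,x_{j+2}]$ has more than $s\ge r$ elements, so $x_{j+2}$ lies in a later copy than $x_j$. This requires $\lceil k/2\rceil$ copies, a contradiction. Thus $N(k,s;\ell,t)\ge krw/8=\Omega(k\ell t\min\{s,\log(\ell t)\})$.
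\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mk}]
For $y\ge1$, let $\varphi(y)=k^2y\min\{y,\log(ky)\}$. Theorem \ref{thm:general} gives $N(k,t;k,t)=\Theta(\varphi(t))$ for all $k\ge2$ and $t\ge1$. Put $x=\max\{n/(k^2\log n),\sqrt n/k\}$. Then $\sqrt n\le kx\le n$, so
\[
\varphi(x)=\Theta\big(\min\{k^2x^2,\,k^2x\log n\}\big)=\Theta(n).
\]
Since $\varphi(y)/y$ is nondecreasing, and $m_k(n)\ge1$ by Dilworth's theorem, it follows that $m_k(n)=\Theta(x)$.
\end{proof}

\section{Multiple partial orders}

In this section $P$ is a set of $n\ge2$ elements with partial orders $<_1,\dots,<_h$, and $L=\lceil\log n\rceil$. We use Theorem \ref{thm:frag} in the following form.
\begin{quote}
$(*)$\quad If the intervals of an order on $Y\subseteq P$ have at most $m$ elements, then this order is $m$-fragmented on a subset of $Y$ of size at least $|Y|/(2^{10}L)$.
\end{quote}
Let $\prec$ be an auxiliary linear order on a set $X$, and consider the pairs $x\prec y$ that have at least $m$ elements of $X$ between them. A partial order $<$ is \emph{$m$-monotone} on $X$ if $x<y$ for all these pairs, or $x>y$ for all these pairs. Both being $m$-monotone and being $m$-fragmented are inherited by subsets. This allows us to treat the orders one at a time and to extract the homogeneous sequence only at the end.

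The first lemma is essentially the positive fraction Erd\H{o}s--Szekeres theorem of Suk and Zeng \cite{SZ}. We include their argument in the form we need.

\begin{lem}\label{lem:align}
Let $\prec$ be a linear order and $<$ a partial order on $X$. Suppose that $(X,<)$ contains a chain of sets, each of size at most $m$, whose union has size at least $120K^2m$. Then $<$ is $m$-monotone on a subset of size $Km$.
\end{lem}

\begin{proof}
Let $W$ be the union, and let $\prec'$ be a linear order on $W$ that lists the sets one after another, in the order of the chain. Define two partial orders on $W$: the intersection of $\prec$ with $\prec'$, and the intersection of $\prec$ with the reverse of $\prec'$. Suppose that neither has a chain of $2K$ sets of size $m$. Two applications of Lemma \ref{lem:rank} give $Y\subseteq W$ with $|Y|\ge30m$ on which the intervals of both orders have at most $m$ elements. By the Erd\H{o}s--Szekeres theorem, any five elements include a three-element chain of one of the two orders. So $Y$ contains at least $\frac1{10}\binom{|Y|}3$ such triples. On the other hand, each pair forms the two ends of at most $m-1$ of them. This gives $|Y|-2\le30(m-1)$, a contradiction.

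Hence there are sets $C_1\prec\dots\prec C_{2K}$ of size $m$ that are increasing or decreasing in $\prec'$. No set of the original chain meets both $C_i$ and $C_{i+2}$, since it would then contain $C_{i+1}$ as well. So $C_1,C_3,\dots,C_{2K-1}$ are increasing or decreasing in $<$, and $<$ is $m$-monotone on their union.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:k}]
Put $K_0=T_0=8hk$, and for $j\ge1$ let
\[
K_j=2^{17}K_{j-1}^3L,\qquad T_j=2^{10}K_{j-1}T_{j-1}L.
\]
Then $K_j=O_h(k^{3^j}L^{(3^j-1)/2})$ for $j\le h$. Since $\sum_{j=0}^{h-1}(3^j+1)/2\le3^{h-1}$, it follows that $T_h=O_h(k^{(3^h+1)/2}L^{3^{h-1}})$. Let $m=\lfloor n/T_h\rfloor$. We may assume that $m\ge1$, as otherwise the claimed bound is zero for small $c_h$. We prove two statements by induction on $j$, for any $X\subseteq P$ and any $j$ of the partial orders.
\begin{enumerate}
\item[(a)] If $|X|\ge K_jm$ and $\prec$ is any linear order on $X$, then $X$ has a subset of size $K_0m$ on which each of the $j$ orders is $m$-monotone or $m$-fragmented.
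\item[(b)] If $|X|\ge T_jm$, then the same conclusion holds for some linear order $\prec$.
\end{enumerate}
Both are trivial for $j=0$. For $j\ge1$, let $<$ be one of the $j$ orders.

For (a), if $<$ has a chain of $120K_{j-1}^2$ sets of size $m$ in $X$, then it is $m$-monotone on a subset of size $K_{j-1}m$ by Lemma \ref{lem:align}. Otherwise it is $m$-fragmented on a subset of that size, by Lemma \ref{lem:rank} and $(*)$. In either case we apply (a) to this subset and the remaining orders.

For (b), if $<$ has a chain of $K_{j-1}$ sets of size $m$ in $X$, let $\prec$ be a linear extension of $<$. Then $<$ is $m$-monotone on the union of the chain, and we apply (a) to this union. Otherwise, by Lemma \ref{lem:rank} and $(*)$, the order $<$ is $m$-fragmented on a subset of size $T_{j-1}m$, to which we apply (b).

By (b), there is a linearly ordered set $X$ of size $K_0m$ on which each of the $h$ orders is $m$-monotone or $m$-fragmented. For every fragmented order, merge its components into at most $2K_0$ groups of size less than $2m$. If some order is not fragmented, also cut $X$ into $K_0$ consecutive $\prec$-blocks of size $m$. This defines at most $h$ partitions of $X$, whose common refinement has at most $(2K_0)^h$ cells.

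Repeat the following step $k$ times. Choose a cell with the most remaining elements, and record the set of these elements. Then delete the part containing this cell in each partition, together with the two neighboring $\prec$-blocks if blocks are in use. A step deletes at most $4hm$ elements, so at least $K_0m/2$ elements remain throughout. Every recorded set therefore has size at least
\[
\frac{K_0m}{2(2K_0)^h}=\Omega_h\Big(\frac m{k^{h-1}}\Big)=\Omega_h\left(\frac{n}{k^{a_h}L^{3^{h-1}}}\right).
\]
The recorded sets lie in different groups for each fragmented order. If blocks are in use, they also lie in distinct, non-neighboring blocks, and we list them according to $\prec$. The resulting sequence is homogeneous for all $h$ orders.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:k}]
Let $\mathcal T$ be the set of nonzero vectors in $\{-1,0,1\}^h$ whose first nonzero entry is $1$, listed in any order. Then $|\mathcal T|=(3^h-1)/2$. Put $M=(k-1)^{|\mathcal T|}$ and $b=\lceil(n/M)^{1/h}\rceil$. The assumption on $n$ gives $b\ge Mk^h$, and we have $n\le Mb^h\le2^hn$.

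We define $h$ orders on $[k-1]^{\mathcal T}\times[b]^h$, and call the sets $\{v\}\times[b]^h$ \emph{cells}. Suppose that $v$ and $v'$ first differ in coordinate $\tau\in\mathcal T$, with $v_\tau<v'_\tau$. In the order $<_j$, the cell of $v$ is below, above, or totally incomparable with the cell of $v'$ according as $\tau_j$ is $1$, $-1$ or $0$. Inside a cell, $<_j$ is a disjoint union of $b$ chains, namely the hyperplanes on which the $j$th coordinate is constant, each ordered arbitrarily. Each $<_j$ is an iterated lexicographic product of partial orders, and so is a partial order.

Let $(A_1,\dots,A_k)$ be homogeneous for all the orders, with sets of size $m$. Let $\sigma_j$ be $1$, $-1$ or $0$ according as the sequence is increasing, decreasing or totally incomparable in $<_j$. We show that $m\le(b/k)^h$.

Suppose first that $\sigma=0$. Elements of different cells are comparable in some order, so all the sets lie in one cell. For each $j$, their projections to the $j$th coordinate are disjoint. Denote the sizes of these projections by $b_{1j},\dots,b_{kj}$. By the inequality of arithmetic and geometric means,
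\[
km^{1/h}\le\sum_{i=1}^k\prod_{j=1}^hb_{ij}^{1/h}\le\frac1h\sum_{j=1}^h\sum_{i=1}^kb_{ij}\le b.
\]

Now suppose that $\sigma_j\ne0$ for some $j$, and that $m>(b/k)^h\ge Mb^{h-1}$. Each $A_i$ has more than $b^{h-1}$ elements in the cell of some $v^i$, so it meets two of the $<_j$-chains of that cell. Since the sets are comparable in $<_j$, the vectors $v^1,\dots,v^k$ are distinct. Any two of them must first differ in the coordinate $\pm\sigma\in\mathcal T$. This is impossible, as that coordinate takes only $k-1$ values.

Restricting to any $n$ elements, we conclude that $m_{k,h}(n)\le(b/k)^h\le2^hn/(Mk^h)\le2^{a_h}n/k^{a_h}$.
\end{proof}

We turn to Theorem \ref{thm:log}, where each order may cost only one factor of $L$. The plan is to pay this factor only for an order that has very small intervals on a large subset. When no such order remains, the remaining orders can all be handled together at the cost of a single factor of $L$. Two more lemmas are needed. The first is proved by the triple counting used in \cite{FPh}.

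\begin{lem}\label{lem:sparse}
Let $\prec$ be a linear order and $<$ a partial order on $X$. If $m\ge8K$ and $|X|\ge2^{13}K^4m$, then $X$ has a subset $Y$ of size $Km$ such that $<$ is $m$-monotone on $Y$, or $|D_Y[z]|\le m$ for all $z\in Y$, or $|U_Y[z]|\le m$ for all $z\in Y$.
\end{lem}

\begin{proof}
Let $s=\lfloor m/(8K)\rfloor\ge m/(16K)$. If there is a chain of $1920K^3$ sets of size $s$, apply Lemma \ref{lem:align}. Otherwise Lemma \ref{lem:rank} gives a subset $Q$ of size $q=4Km$ whose intervals have at most $s$ elements. Counting triples $x\le z\le y$ in $Q$, we find
\[
\sum_{z\in Q}|D_Q[z]|\,|U_Q[z]|\le q^2s\le qm^2/2.
\]
So at least $q/2$ elements $z$ have $|D_Q[z]|\le m$ or $|U_Q[z]|\le m$, and at least $q/4=Km$ of them satisfy the same one of these inequalities.
\end{proof}

Let $\Lambda\ge1$. A partial order is \emph{$(m,\Lambda)$-spread} on $X$ if there are a number $\Delta\ge1$ and subsets $S_z$, for $z\in X$, of some finite ground set such that
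\begin{itemize}
\item if $z$ and $z'$ are comparable, then one of $S_z$ and $S_{z'}$ contains the other;
\item $\Delta/\Lambda\le|S_z|\le\Delta$ for all $z\in X$;
\item every element of the ground set lies in $S_z$ for at most $m$ elements $z$.
\end{itemize}
This property is also inherited by subsets. An $m$-fragmented order is $(m,\Lambda)$-spread for every $\Lambda\ge1$: take the components as the ground set, and let $S_z$ be the singleton consisting of the component of $z$.

\begin{lem}\label{lem:spread}
Suppose that at most $h$ partial orders are given, each $(m,\Lambda)$-spread on $X$. Let $X_1,\dots,X_k$ be disjoint subsets of $X$ of size $w=8hk^2m$. Then there are sets $A_i\subseteq X_i$, each of size at least $m/(16hk^2\Lambda)^h$, that are pairwise totally incomparable in each of these orders.
\end{lem}

\begin{proof}
Put $\eta=1/(8hk^2)$ and $p=\eta/(2\Lambda)$. Let $S^j_z$ and $\Delta_j$ be the data for the $j$th order. Let $\mu_j$ be the law of a random subset of its ground set that contains each element independently with probability $\eta/\Delta_j$. Such a subset meets a given $S_z^j$ with probability at most $\eta$ and at least $1-e^{-\eta/\Lambda}\ge p$.

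Independently for each $i$, choose $z_i\in X_i$ uniformly at random, and then choose independent sets $R_{i,j}$, where $R_{i,j}$ has the law $\mu_j$ conditioned on meeting $S^j_{z_i}$. Define
\[
A_i=\{z\in X_i:\text{ for every $j$, the set $S_z^j$ meets $R_{i,j}$ and meets no $R_{i',j}$ with $i'\ne i$}\}.
\]
If $z\in A_i$ and $z'\in A_{i'}$ with $i\ne i'$, then neither of $S_z^j$ and $S_{z'}^j$ contains the other. So the sets $A_i$ are pairwise totally incomparable in each order.

We first show that $z_i\in A_i$ is likely. Fix $j$ and $i'\ne i$. Condition on $z_{i'}$ and on the first element $y$ of $S^j_{z_{i'}}$, in a fixed enumeration, that belongs to $R_{i',j}$. Every other element of the ground set now belongs to $R_{i',j}$ with probability at most $\eta/\Delta_j$. Since $z_i$ is independent of these choices, $S^j_{z_i}$ contains $y$ with probability at most $m/w=\eta$, and meets $R_{i',j}\setminus\{y\}$ with probability at most $\eta$. Summing over $j$ and $i'$ gives
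\[
\Pr[z_i\notin A_i]\le2hk\eta=\frac1{4k}.
\]

Next, let $a=wp^h/(4k)$, and condition on all $R_{i',j}$ with $i'\ne i$. Then $A_i$ is a function of $\mathbf R=(R_{i,j})_j$. Let $\mu$ be the product of the laws $\mu_j$. For every $z\in X_i$ and every possible value $\mathbf r$ of $\mathbf R$,
\[
\Pr[z_i=z,\ \mathbf R=\mathbf r]\le\frac{\mu(\mathbf r)}{wp^h}.
\]
Sum this over the values $\mathbf r$ for which $|A_i|<a$, and over $z\in A_i$. We obtain
\[
\Pr[z_i\in A_i,\ |A_i|<a]\le\frac a{wp^h}=\frac1{4k}.
\]
So with probability at least $1/2$, all $k$ sets have size at least $a\ge mp^h=m/(16hk^2\Lambda)^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $B=h^2$ and $K_0=16hk^3$, and for $j\ge1$ let $K_j=2^{13}(2BK_{j-1})^4$. Put
\[
K=K_h,\qquad G=K(2^{11}K)^h,\qquad t=\left\lfloor\frac n{GL^h}\right\rfloor.
\]
Both $K$ and $G$ are at most $k^{O_h(1)}$. We may assume that $t\ge K$, since otherwise the claimed bound is zero for large $C_h$.

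Start with $X=P$ and $I=\emptyset$. Suppose that for some $i\notin I$ there is $Y\subseteq X$ with $|Y|\ge|X|/(2K)$ whose $<_i$-intervals have at most $t$ elements. Then, using $(*)$, replace $X$ by a subset of size at least $|X|/(2^{11}KL)$ on which $<_i$ is $t$-fragmented, and add $i$ to $I$. Continue as long as possible, and from now on let $X$ and $I$ denote the final sets. Put $m=\lfloor|X|/K\rfloor$. Since $|X|\ge n/(2^{11}KL)^{|I|}$, we have $m\ge t\ge K$ and
\begin{equation}\label{eq:m}
m\ge\frac{|X|}{2K}\ge\frac n{2K(2^{11}KL)^{|I|}}.
\end{equation}
Because the process has stopped, the following holds.
\begin{quote}
$(**)$\quad For $i\notin I$, every subset of $X$ whose $<_i$-intervals have at most $t$ elements has size less than $m$.
\end{quote}
Set $\Lambda=1$ if $I=[h]$, and $\Lambda=2GL^{1/h}$ otherwise. In the second case $t\Lambda^B\ge2GL^ht\ge n$. The orders indexed by $I$ are $m$-fragmented on $X$, and hence $(m,\Lambda)$-spread. Fix any linear order $\prec$ on $X$.

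We claim that if $i\notin I$ and $1\le j\le h$, then every subset of $X$ of size at least $K_jm$ has a subset of size $K_{j-1}m$ on which $<_i$ is $m$-monotone or $(m,\Lambda)$-spread. Apply Lemma \ref{lem:sparse} to $<_i$, with $2BK_{j-1}$ in place of $K$, to get a set $Y$ of size $2BK_{j-1}m$. If $<_i$ is $m$-monotone on $Y$, we are done. Otherwise, reversing $<_i$ if necessary, we may assume that $|D_Y[z]|\le m$ for all $z\in Y$. Let $S_z=U_Y[z]$. These sets are nested for comparable elements, and each $y\in Y$ lies in at most $m$ of them. The elements $z$ with $|S_z|\le t$ form a set whose intervals have at most $t$ elements, so by $(**)$ there are fewer than $m$ of them. Hence at least $BK_{j-1}m$ elements satisfy $t<|S_z|\le t\Lambda^B$. For some $g\in[B]$, at least $K_{j-1}m$ of these satisfy $t\Lambda^{g-1}<|S_z|\le t\Lambda^g$, and $<_i$ is $(m,\Lambda)$-spread on them. This proves the claim.

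Since $|X|\ge K_hm$, we can apply the claim to each $i\notin I$ in turn. We reach a set of size $K_0m$ on which each of the $h$ orders is $m$-monotone or $(m,\Lambda)$-spread. Cut this set into $2k$ consecutive $\prec$-blocks of size $8hk^2m$, and let $X_1,\dots,X_k$ be the odd-numbered blocks. The sequence $(X_1,\dots,X_k)$ is homogeneous for every monotone order. Lemma \ref{lem:spread}, applied to the other orders, gives sets $A_i\subseteq X_i$ of size at least $m/(16hk^2\Lambda)^h$ such that $(A_1,\dots,A_k)$ is homogeneous for all $h$ orders.

Finally, $\Lambda^hL^{|I|}\le(2G)^hL^h$, whether or not $I=[h]$. By \eqref{eq:m}, each $A_i$ therefore has size at least $n/(k^{O_h(1)}L^h)$. As $L\le2\log n$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLWX} D. Brada\v{c}, H. Liu, Z. Wu and Z. Xu, Clique density vs blowups, arXiv:2410.07098.

\bibitem{D} R. P. Dilworth, A decomposition theorem for partially ordered sets, \emph{Ann. of Math.} 51 (1950), 161--166.

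\bibitem{F} J. Fox, A bipartite analogue of Dilworth's theorem, \emph{Order} 23 (2006), 197--209.

\bibitem{FPa} J. Fox and J. Pach, A bipartite analogue of Dilworth's theorem for multiple partial orders, \emph{European J. Combin.} 30 (2009), 1846--1853.

\bibitem{FPT} J. Fox, J. Pach and C. D. T\'oth, Tur\'an-type results for partial orders and intersection graphs of convex sets, \emph{Israel J. Math.} 178 (2010), 29--50.

\bibitem{FPh} J. Fox and H. T. Pham, A multipartite analogue of Dilworth's Theorem, arXiv:2401.00827.

\bibitem{Fr} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no.~910.

\bibitem{KT} D. Kor\'andi and I. Tomon, Improved Ramsey-type results for comparability graphs, \emph{Combin. Probab. Comput.} 29 (2020); arXiv:1810.00588.

\bibitem{LMPT} D. Larman, J. Matou\v{s}ek, J. Pach and J. T\"or\H{o}csik, A Ramsey-type result for convex sets, \emph{Bull. London Math. Soc.} 26 (1994), 132--136.

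\bibitem{SZ} A. Suk and J. Zeng, A positive fraction Erd\H{o}s--Szekeres theorem and its applications, arXiv:2112.01750.

\bibitem{T} I. Tomon, Tur\'an-type results for complete $h$-partite graphs in comparability and incomparability graphs, \emph{Order} 33 (2016), 537--556.

\end{thebibliography}

\end{document}
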